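\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\title{Fractional and integral linear arboricity of multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
By the Goldberg-Seymour theorem, the chromatic index of a multigraph is within one of its fractional relaxation. We determine how sparse a multigraph must be to guarantee an asymptotic analogue for linear arboricity, and more generally for edge-colorings into forests of bounded degree. If the underlying simple graph of $G$ is $k$-degenerate, we prove that $la(G) \le la^*(G) + O(k^{1/12} la^*(G)^{11/12})$, independently of the number of vertices. The two parameters therefore agree asymptotically when $k = o(\Delta)$. This condition is best possible: for every $\delta > 0$, there are multigraphs with $k \le \delta \Delta$ and arbitrarily large $\Delta$ on which they differ by a constant factor. This answers a question of Wdowinski. As an application, we show that when $k = o(\Delta)$, a disproved conjecture of Truszczy\'nski becomes asymptotically true if the forests are allowed one more unit of degree. Finally, we show that the list linear arboricity of a multigraph can exceed its linear arboricity by a constant factor.
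\end{abstract}

\section{Introduction}
We follow Diestel \cite{Di} for standard terminology. Multigraphs are finite and loopless. We write $mG$ for the multigraph obtained from $G$ by replacing each edge with $m$ parallel copies.

\subsection{Degree-f arboricity}

Let $G$ be a multigraph and let $f : V(G) \rightarrow \{2,3,\ldots\}$. A \textit{degree-$f$ forest} is a forest in $G$ in which each vertex $v$ has degree at most $f(v)$. The \textit{degree-$f$ arboricity} $a_f(G)$ is the least number of such forests that partition $E(G)$. When $f$ is a constant $t$ we write $a_t(G)$, and $la(G) = a_2(G)$ is the \textit{linear arboricity}. Two lower bounds for $a_f(G)$ are the arboricity $a(G)$ and $\Delta_f(G) = \max_v \lceil d(v)/f(v) \rceil$.

For simple graphs, Akiyama, Exoo, and Harary \cite{AkExHa} conjectured that $la(G) \le \lceil (\Delta(G)+1)/2 \rceil$. Alon \cite{Al} proved this asymptotically. After improvements by Lang and Postle \cite{LaPo} and Christoph et al.\ \cite{Ch}, among others, a proof for all large $\Delta(G)$ has recently been announced \cite{LAC}.

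Much less is known for multigraphs. The model here is proper edge-coloring. Kahn proved that the chromatic index \cite{Ka1} and the list chromatic index \cite{Ka2} of a multigraph are asymptotic to the fractional chromatic index, which is a maximum of a degree and a density parameter. The Goldberg-Seymour theorem \cite{ChJiZa, ChHaYuZa} reduces the error for the chromatic index to one. Wdowinski \cite{Wd1} found an exact formula of this type for degree-$f$ pseudoforests, deduced that $a_f(G) \le \max\{\Delta_f(G)+1, 2a(G)\}$, and asked how closely $\Delta_f(G)$ and $a(G)$ determine $a_f(G)$. Truszczy\'nski \cite{Tr} had conjectured, for constant $f$, that
\begin{align} \label{Trus}
    a_f(G) \le \max\{\Delta_f(G)+1, a(G)\}.
\end{align}
Wdowinski \cite{Wd2} later showed that (\ref{Trus}) holds asymptotically for simple graphs when $f$ is bounded, but fails for multigraphs by a constant factor, at least $9/8$ when $f=2$.

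\subsection{Fractional degree-f arboricity}

The \textit{fractional degree-$f$ arboricity} $a_f^*(G)$ is the least total weight of a nonnegative weighting of the degree-$f$ forests of $G$ in which the forests containing any given edge have weight at least $1$. We write $la^*(G) = a_2^*(G)$. Then
\begin{align*}
    a_f(G) \ge a_f^*(G) \ge \max_{v \in V(G)} \frac{d(v)}{f(v)} \qquad \text{and} \qquad a_f^*(mG) = m \cdot a_f^*(G).
\end{align*}
The counterexamples in \cite{Wd2} are multigraphs $mG$, with $G$ fixed, in which $a_f^*$ itself exceeds the bound (\ref{Trus}). They thus leave room for a Goldberg-Seymour theorem in terms of $a_f^*$, and the following was left open there.

\begin{ques} \label{question}
Can $a_f(G)$ and $a_f^*(G)$ be arbitrarily far apart?
\end{ques}

Coloring with randomly sampled forests bounds the difference only in terms of the number of vertices. The samples may be correlated across the whole multigraph, so the Local Lemma does not apply. Our first theorem removes the dependence on the number of vertices.

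\begin{restatable}{thm}{upperbound} \label{upper}
For every integer $t \ge 2$ there is a constant $C_t$ with the following property. If $G$ is a multigraph whose underlying simple graph is $k$-degenerate, and $f : V(G) \rightarrow \{2,\ldots,t\}$, then
\begin{align*}
    a_f(G) \le a_f^*(G) + C_t\, k^{1/12} a_f^*(G)^{11/12}.
\end{align*}
\end{restatable}

Hence $a_f(G) = (1+o(1))a_f^*(G)$ whenever $k = o(\Delta(G))$. Our second theorem shows that this condition cannot be weakened. In particular the answer to Question \ref{question} is yes, and the gap can be a constant factor.

\begin{restatable}{thm}{lowerbound} \label{lower}
For all integers $t \ge 2$ and $m \ge 1$ there is a constant $c > 0$ with the following property. For every sufficiently large integer $d$, there is a bipartite multigraph $H$ in which every vertex has at most $d+t$ distinct neighbors, and
\begin{align*}
    a_t^*(mH) = \frac{\Delta(mH)}{t} = md, \qquad a_t(mH) \ge (1+c)md.
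\end{align*}
\end{restatable}

We prove Theorem \ref{upper} in Section \ref{proof-upper} by repeatedly halving a fractional coloring, and Theorem \ref{lower} in Section \ref{proof-lower} by encoding a dictatorship test in a multigraph. In Section \ref{applications}, we record the resulting threshold and recover a version of (\ref{Trus}). In Section \ref{list}, we show that the list coloring half of Kahn's theorem also fails for forests.

\section{Proof of Theorem \ref{upper}} \label{proof-upper}

Throughout this section $f$ takes values in $\{2,\ldots,t\}$, and implied constants depend only on $t$ unless stated otherwise. An \textit{$(n,\rho)$-packing} of $G$ consists of $n$ edge-disjoint degree-$f$ forests in $G$, together with an orientation of the set $R$ of remaining edges in which every outdegree is at most $\rho$.

The indegrees in $R$ are unrestricted, so $R$ may have large maximum degree. Our first lemma shows that this is harmless. It uses rotations in the sense of P\'osa \cite{Po}, organized as in the local search of F\"urer and Raghavachari \cite{FuRa}.

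\begin{lem} \label{rotation}
Suppose that $d(v) \le nf(v)$ for all $v \in V(G)$, and that $G$ has an $(n,\rho)$-packing. Then $a_f(G) \le n + 2\rho + 2t\sqrt{\rho n} + 2$.
\end{lem}

\begin{proof}
Let $h = \lfloor t\sqrt{\rho n} \rfloor + 1$. Choose an $(n,\rho)$-packing that minimizes $\Phi = \sum_v \max\{d_R^-(v) - h, 0\}$. If $\Phi = 0$, then $R$ has maximum degree at most $\rho + h$, so it can be greedily partitioned into at most $2(\rho+h)$ matchings, and we are done. Suppose then that $d_R^-(z) > h$ for some vertex $z$.

Consider any $(n,\rho)$-packing, an arc of $R$ from $u$ to $v$, and a forest $F$ of the packing with $d_F(v) < f(v)$. If $F + uv$ is a degree-$f$ forest, then moving $uv$ into $F$ lowers the indegree of $v$. We call this an \textit{insertion}. Otherwise $F$ has an edge $uw$ such that $F + uv - uw$ is a degree-$f$ forest: take the other edge at $u$ on the cycle of $F + uv$ if there is a cycle, and any edge of $F$ at $u$ if not. We then move $uv$ into $F$, and move $uw$ into $R$ oriented toward $w$. We call this a \textit{rotation from $v$ to $w$}. It preserves all outdegrees and transfers one unit of indegree from $v$ to $w$.

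Let $W$ be the set of vertices $w$ for which there are distinct vertices $z = w_0, w_1, \ldots, w_j = w$ such that, starting from our chosen packing, we can rotate from $w_0$ to $w_1$, then from $w_1$ to $w_2$, and so on. We allow $j=0$. Fix $w \in W$ and perform these rotations. Their net effect on indegrees is to transfer one unit from $z$ to $w$. By the minimality of $\Phi$, the original indegree of $w$ was at least $h$, its new indegree exceeds $h$, and the new packing also minimizes $\Phi$. Moreover, every original arc into $w$ is still in $R$.

Let $u$ be the tail of such an arc. Since $d(w) \le nf(w)$, at least $h/t$ forests of the new packing have degree less than $f(w)$ at $w$. None of them allows an insertion, as this would decrease $\Phi$. So each of them contains an edge $uw'$ that gives a rotation from $w$ to $w'$. Here $w' \in W$, because either $w'$ is one of $w_0,\ldots,w_j$ or it extends the sequence. Thus at least $h/t$ edges of $G$ join $u$ to vertices of $W$.

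Let $U$ be the set of tails of the original arcs with head in $W$. We have shown that
\begin{align*}
    h|W| \le \rho|U| \qquad \text{and} \qquad \frac{h}{t}|U| \le \sum_{w \in W} d(w) \le tn|W|.
\end{align*}
Hence $h^2 \le t^2\rho n$, contradicting the choice of $h$.
\end{proof}

To halve a packing, we will pair up its forests and choose one forest from each pair. Different parts of the multigraph may have to make different choices, and the next lemma arranges that these choices rarely conflict. We will need the Erd\H{o}s-Tur\'an inequality (see \cite[Chapter 1]{Mo}).

\begin{thm}[Erd\H{o}s, Tur\'an] \label{ET}
There is an absolute constant $C$ such that for all real $\theta_1,\ldots,\theta_N$, every integer $J \ge 1$, and every arc $I$ of $\mathbb{R}/2\pi\mathbb{Z}$,
\begin{align*}
    \left| \#\{j : \theta_j \in I\} - \frac{|I|}{2\pi}N \right| \le C\left( \frac{N}{J} + \sum_{\ell=1}^J \frac{1}{\ell} \bigg| \sum_{j=1}^N \exp(i\ell\theta_j) \bigg| \right).
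\end{align*}
\end{thm}

Let $F_1^+, F_1^-, \ldots, F_n^+, F_n^-$ be edge-disjoint degree-$f$ forests, and let $E$ be the union of their edge sets. An edge $e$ of $F_j^+ \cup F_j^-$ has \textit{index} $j(e) = j$. For adjacent vertices $u$ and $v$, the \textit{block} $B_{uv}^+$ consists of the edges of $\bigcup_j F_j^+$ between $u$ and $v$, and $B_{uv}^-$ is defined likewise. The edges of a block have distinct indices, since a forest has no parallel edges. Given $\sigma : E \rightarrow \{\pm1\}$, we write $\sigma(B) = \sum_{e \in B} \sigma(e)$. We call $j$ \textit{bad at $v$} if two edges of index $j$ at $v$ have different signs.

\begin{lem} \label{signs}
Suppose that every vertex has at most $D$ distinct neighbors, where $1 \le D \le n$. Then there is $\sigma : E \rightarrow \{\pm1\}$ such that for every vertex $v$,
\begin{enumerate}[label={(\arabic*)}]
    \item the sum of $|\sigma(B)|$ over the blocks $B$ at $v$ is $O(n^{4/5}D^{1/5})$, and
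    \item the number of indices that are bad at $v$ is $O(n^{4/5}D^{1/5})$.
\end{enumerate}
\end{lem}

The proof uses a random walk that is projected away from the gradients of its constraints, an idea from discrepancy theory (see Bansal \cite{Ba} and Lovett and Meka \cite{LoMe}). In our version all blocks receive the same random steps, but each block applies its own projection.

\begin{proof}
Let $J = \lceil (n/D)^{1/4} \rceil + 1$, $r = 2J+2$, and $T = 2\ln J$. For $\theta \in \mathbb{R}^E$, a block $B$, an integer $1 \le \ell \le J$, and a vertex $v$, define
\begin{align*}
    Z_{B,\ell}(\theta) = \sum_{e \in B} \exp(i\ell\theta_e), \qquad Q_v(\theta) = \sum_{\{e,e'\}} (\theta_e - \theta_{e'})^2,
\end{align*}
where the second sum is over the pairs of edges at $v$ with the same index. We first find $\theta$ such that, for all $B$, $\ell$, and $v$,
\begin{align} \label{walk-goal}
    |Z_{B,\ell}(\theta)| \le \frac{|B|}{J} + r + 1 \qquad \text{and} \qquad Q_v(\theta) \le 8trDT + 1.
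\end{align}

Start at $\theta = 0$ and take $N$ steps, where $N$ is large. Let $\epsilon = T/N$. In one step, we do the following. For each block $B$, with ends $u$ and $v$, let $P_B$ be the orthogonal projection of $\mathbb{R}^B$ onto the space of vectors orthogonal to
\begin{align*}
    (\cos \ell\theta_e)_{e \in B}, \quad (\sin \ell\theta_e)_{e \in B} \quad (1 \le \ell \le J), \qquad \nabla Q_u(\theta)|_B, \qquad \nabla Q_v(\theta)|_B.
\end{align*}
Then $\mathrm{tr}(I - P_B) \le r$. Choose $\xi \in \{\pm1\}^n$ uniformly at random, independently of earlier steps, and let $\xi_B = (\xi_{j(e)})_{e \in B}$. Define $y \in \mathbb{R}^E$ by $y|_B = P_B\xi_B$, and replace $\theta$ with $\theta + \sqrt{\epsilon}\,y$. Each $\xi_B$ has identity covariance. Conditionally on the earlier steps, we therefore have
\begin{align} \label{moments}
    \mathbb{E}\, y_e^2 = (P_B)_{ee} \quad (e \in B), \qquad \sum_{e \in B} \mathbb{E}\,(y_e - \xi_{j(e)})^2 = \mathrm{tr}(I - P_B) \le r.
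\end{align}

In the next two paragraphs, the constants in $O_*(\cdot)$ may depend on everything except $N$. Fix $B$ and $\ell$, and let $Z_s$ be the value of $Z_{B,\ell}$ after $s$ steps. The first-order term in the Taylor expansion of $Z_{s+1} - Z_s$ vanishes by the choice of $P_B$. By (\ref{moments}),
\begin{align*}
    Z_{s+1} = \left(1 - \frac{\epsilon\ell^2}{2}\right) Z_s + \frac{\epsilon\ell^2}{2} \sum_{e \in B} \exp(i\ell\theta_e)\big(1 - (P_B)_{ee}\big) + X_s + O_*(\epsilon^{3/2}),
\end{align*}
where $X_s = O_*(\epsilon)$ has conditional mean zero. The sum over $B$ has modulus at most $r$. Unrolling this recurrence gives
\begin{align*}
    |Z_N| \le \exp(-T/2)|B| + r + \bigg| \sum_{s=0}^{N-1} \left(1 - \frac{\epsilon\ell^2}{2}\right)^{N-1-s} X_s \bigg| + O_*(\epsilon^{1/2}).
\end{align*}
The $X_s$ are martingale differences, so the last sum has second moment $O_*(N\epsilon^2) = O_*(\epsilon)$. Hence the first inequality in (\ref{walk-goal}) holds with probability tending to $1$ as $N \rightarrow \infty$.

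Next fix $v$. The gradient of $Q_v$ is supported on the blocks at $v$, and it is orthogonal to $y$ on each of them. So one step increases the quadratic form $Q_v$ by exactly $\epsilon Q_v(y)$. If $e$ and $e'$ both have index $j$, then $(y_e - y_{e'})^2 \le 2(y_e - \xi_j)^2 + 2(y_{e'} - \xi_j)^2$. Each edge is in fewer than $2t$ of the pairs at $v$, and there are at most $2D$ blocks at $v$. By (\ref{moments}), the conditional mean of $Q_v(y)$ is at most $8trD$. The final value of $Q_v$ is therefore at most $8trDT$ plus a sum of martingale differences with second moment $O_*(\epsilon)$. So the second inequality in (\ref{walk-goal}) also holds with probability tending to $1$. There are only finitely many inequalities, so for large $N$ some outcome satisfies all of them.

Now let $\sigma(e) = 1$ if $\theta_e \in [0,\pi)$ modulo $2\pi$, and let $\sigma(e) = -1$ otherwise. Call $e$ \textit{borderline} if $\theta_e$ is within $1/J$ of a multiple of $\pi$. By (\ref{walk-goal}) and Theorem \ref{ET}, both $|\sigma(B)|$ and the number of borderline edges in $B$ are $O((|B|/J + J)\ln J)$. At most $2tn$ edges of $E$ meet $v$, so the sums of these quantities over the blocks at $v$ are $O((n/J + DJ)\ln J)$.

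If two edges $e$ and $e'$ have different signs, then either $e$ is borderline or $|\theta_e - \theta_{e'}| > 1/J$. The latter holds for at most $J^2Q_v(\theta) = O(DJ^3 \ln J)$ pairs at $v$ with the same index. Thus the quantities in (1) and (2) are both
\begin{align*}
    O\big((n/J + DJ^3)\ln J\big) = O(n^{3/4}D^{1/4}\ln J) = O(n^{4/5}D^{1/5}),
\end{align*}
as required.
\end{proof}

\begin{lem} \label{halving}
Suppose that every vertex of $G$ has at most $D$ distinct neighbors, where $1 \le D \le n$. If $2G$ has a $(2n,\rho)$-packing, then $G$ has an $(n, \rho/2 + O(n^{4/5}D^{1/5}))$-packing.
\end{lem}

\begin{proof}
Name the forests of the packing $F_1^\pm, \ldots, F_n^\pm$, and take $\sigma$ from Lemma \ref{signs}. Call an edge of $F_j^+$ \textit{selected} if its sign is $1$, and an edge of $F_j^-$ \textit{selected} if its sign is $-1$. Let $F_j$ consist of the selected edges $uv$ of index $j$ such that $j$ is bad at neither $u$ nor $v$. Adjacent edges of $F_j$ have the same sign, so each component of $F_j$ lies in $F_j^+$ or in $F_j^-$. Hence $F_j$ is a degree-$f$ forest.

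Suppose that $G$ has $\mu \ge 1$ edges between $u$ and $v$. Let $\rho(u,v)$ be the number of arcs from $u$ to $v$ in the given packing, and let $b(u,v)$ be the number of selected edges between $u$ and $v$ whose index is bad at $u$. We have $|B_{uv}^+| + |B_{uv}^-| = 2\mu - \rho(u,v) - \rho(v,u)$, and the number of selected edges between $u$ and $v$ is
\begin{align*}
    \frac{|B_{uv}^+| + \sigma(B_{uv}^+)}{2} + \frac{|B_{uv}^-| - \sigma(B_{uv}^-)}{2}.
\end{align*}
Therefore at least $\mu - q(u,v) - q(v,u)$ of the forests $F_j$ have an edge between $u$ and $v$, where
\begin{align*}
    q(u,v) = \lceil \rho(u,v)/2 \rceil + |\sigma(B_{uv}^+)| + |\sigma(B_{uv}^-)| + b(u,v).
\end{align*}
Replace these edges by distinct edges of $G$ between $u$ and $v$, discarding any surplus. Orient the remaining edges of $G$ between $u$ and $v$ so that at most $q(u,v)$ leave $u$ and at most $q(v,u)$ leave $v$. For fixed $u$, each bad index contributes at most $2t$ to $\sum_v b(u,v)$. Lemma \ref{signs} thus gives $\sum_v q(u,v) \le \rho/2 + D + O(n^{4/5}D^{1/5})$, and $D \le n^{4/5}D^{1/5}$.
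\end{proof}

We now combine Lemma \ref{rotation} and Lemma \ref{halving}.

\upperbound*
\begin{proof}
We may assume that $G$ has an edge. Let $n = \lceil a_f^*(G) \rceil \le 2a_f^*(G)$, so that $d(v) \le nf(v) \le tn$ for all $v$. If $n < t^2k$, then the greedy bound $a_f(G) \le 2\Delta(G) \le 2tn$ suffices. So assume that $n \ge t^2k$. Put $\tau = (n/k)^{5/6}$ and $D = tn/\tau$, and note that $1 \le D \le n$. Let $G'$ consist of the edges of $G$ whose multiplicity exceeds $\tau$. Every vertex has at most $D$ distinct neighbors in $G'$.

Take an optimal weighting $(x_F)$ for $a_f^*(G')$; its total weight is at most $n$. For an integer $p$, take $\lfloor 2^p x_F \rfloor$ copies of each forest $F$. Using distinct parallel edges for these copies, discarding any surplus and adding empty forests, we obtain a $(2^pn,\rho_0)$-packing of $2^pG'$. Here $\rho_0$ is $\Delta(G)$ times the number of degree-$f$ forests in $G'$, which does not depend on $p$. Choose $p$ with $2^p \ge \rho_0$ and apply Lemma \ref{halving} $p$ times. The result is an $(n,\rho')$-packing of $G'$ with
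\begin{align*}
    \rho' \le 1 + \sum_{j \ge 0} 2^{-j} \cdot O\big((2^jn)^{4/5}D^{1/5}\big) = O(n^{4/5}D^{1/5}) = O(k^{1/6}n^{5/6}).
\end{align*}
By degeneracy, the edges of $G$ outside $G'$ can be oriented with outdegrees at most $k\tau = k^{1/6}n^{5/6}$. So $G$ has an $(n,\rho)$-packing with $\rho = O(k^{1/6}n^{5/6})$, and Lemma \ref{rotation} gives $a_f(G) \le n + O(k^{1/12}n^{11/12})$.
\end{proof}

\section{Proof of Theorem \ref{lower}} \label{proof-lower}

We pass through an auxiliary matching problem. Let $G$ be a multigraph and let $K$ be a simple graph on the same vertex set. A matching of $G$ is \textit{admissible} if the vertices it covers form an independent set of $K$. Lemma \ref{rigid} constructs a pair $(G,K)$ with $\Delta(K)$ bounded in which every admissible matching is nearly contained in one of a few prescribed matchings. Lemma \ref{gadget} then simulates admissible matchings by degree-$t$ forests.

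We will need Kalai's robust form of Arrow's theorem \cite{Kal}, which rests on a theorem of Friedgut, Kalai, and Naor \cite{FrKaNa} (see \cite[Section 2.5]{OD}). Let $\mathrm{NAE}$ be the set of the six nonconstant triples in $\{\pm1\}^3$.

\begin{thm}[Kalai] \label{Kalai}
There is a constant $0 < \delta_0 \le 1/2$ such that the following holds for every nonempty finite set $\Omega$ and every $A : \{\pm1\}^\Omega \rightarrow \{\pm1\}$. Choose $x,y,z \in \{\pm1\}^\Omega$ so that the triples $(x(\omega),y(\omega),z(\omega))$ are independent and uniform on $\mathrm{NAE}$. If $(A(x),A(y),A(z)) \in \mathrm{NAE}$ with probability at least $1-\delta_0$, then there are $\omega \in \Omega$ and $\alpha \in \{\pm1\}$ such that $A(x) = \alpha x(\omega)$ for all but at most a $1/16$ fraction of $x \in \{\pm1\}^\Omega$.
\end{thm}

Our construction uses the long code of Bellare, Goldreich, and Sudan \cite{BeGoSu}, with its consistency constraints sparsified as in Trevisan \cite{Tre}. The graph $G_0$ is modeled on graphs that decompose into large induced matchings (see \cite{Fi}).

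\begin{lem} \label{rigid}
For every integer $s \ge 1$ and every $\eta > 0$, there is an integer $D$ such that the following holds for all sufficiently large $d$. Let $\Omega$ be a set of size $sd$. There is a bipartite simple graph $G_0$, whose edges are labeled by $s$-subsets of $\Omega$, such that
\begin{enumerate}[label={(\arabic*)}]
    \item adjacent edges have disjoint labels, and all $s$-subsets occur equally often as labels;
    \item $0 < |V(G_0)| \le D|E(G_0)|/d$.
\end{enumerate}
Moreover, let $G$ be a disjoint union of any number of copies of $G_0$, and for $\omega \in \Omega$ let $M_\omega$ be the matching formed by the edges whose label contains $\omega$. Then there is a graph $K$ on $V(G)$ with $\Delta(K) \le D$ such that
\begin{enumerate}[label={(\arabic*)}, start=3]
    \item every $M_\omega$ is admissible;
    \item for every admissible matching $M$, there is $\omega \in \Omega$ with $|M \setminus M_\omega| \le \eta|E(G)|/d$.
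\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\eta < 1$. Choose $q$ with $(1-\delta_0)^q \le \eta/(10s)$, and put
\begin{align*}
    \Sigma = \mathrm{NAE}^q \subseteq \{\pm1\}^{3q}, \qquad b = |\Sigma| = 6^q, \qquad \beta = \frac{\eta}{20sqb}, \qquad n = sd.
\end{align*}
We will show that $D = \max\{5sb, 3q\lceil 2/\beta^2 \rceil\}$ works. Asymptotic notation refers to $d \rightarrow \infty$.

\medskip
\noindent\textit{The graph $G_0$.} A map $g : \Omega \rightarrow \Sigma$ has coordinates $g_1,\ldots,g_{3q} \in \{\pm1\}^\Omega$. Call $g$ \textit{typical} if it takes each value in $\Sigma$ at least once and at most $(1 + \frac{1}{2s})n/b$ times. A \textit{cell} of $g$ is an $s$-subset $S$ of $\Omega$ on which $g$ is constant. We write $g^S$ for the map obtained by negating $g$ on $S$, so $S$ is also a cell of $g^S$.

If $g$ is typical, then each point lies in at most $2(n/b)^{s-1}/(s-1)!$ cells. We can therefore greedily partition the cells of $g$ into
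\begin{align*}
    Q = \left\lceil \frac{2s(n/b)^{s-1}}{(s-1)!} \right\rceil
\end{align*}
possibly empty classes, each consisting of pairwise disjoint cells. Fix such a partition for every typical $g$.

The vertices of $G_0$ are the triples $(g,j,\sigma)$ with $g$ typical, $1 \le j \le Q$, and $\sigma \in \Sigma$. For each unordered pair $\{g,g^S\}$ of typical maps, where $S$ is a cell of $g$, we add an edge with label $S$ between
\begin{align*}
    (g,j,\sigma) \qquad \text{and} \qquad (g^S,j',-\sigma).
\end{align*}
Here $\sigma$ is the value of $g$ on $S$, and $j$ and $j'$ are the classes of $S$ in the partitions for $g$ and $g^S$. The first coordinate of $\sigma$ gives a bipartition, and the labels at a vertex are disjoint because they lie in one class.

The number of edges with label $S$ is half the number of maps $g$ that are constant on $S$ and have both $g$ and $g^S$ typical. This number does not depend on $S$, and it is $(1/2 - o(1))b^{n-s+1}$ by the law of large numbers. Multiplying by $\binom{n}{s}$, we find that $Qb^n = (4s+o(1))|E(G_0)|/d$. Since $|V(G_0)| \le Qb^{n+1}$, this proves (1) and (2).

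We denote the vertices of $G$ in the same way, letting $j$ also record the copy of $G_0$. Let $N$ be the number of pairs $(g,j)$, where $g$ now ranges over all of $\Sigma^\Omega$. For large $d$,
\begin{align} \label{sizes}
    |V(G)| \le bN \qquad \text{and} \qquad N \le 5s|E(G)|/d.
\end{align}

\medskip
\noindent\textit{The graph $K$.} For $x \in \{\pm1\}^\Omega$, let $V_x^+$ be the set of vertices $(g,j,\sigma)$ such that $g_i = x$ and $\sigma_i = 1$ for some $i$. Define $V_x^-$ likewise with $\sigma_i = -1$. A typical map is surjective, so its coordinates are distinct, and thus $V_x^+$ and $V_x^-$ are disjoint. Negating $\sigma$ shows that they have the same size $h_x$.

For each $x$ with $h_x > 0$, place between $V_x^+$ and $V_x^-$ a bipartite graph of maximum degree at most $\lceil 2/\beta^2 \rceil$ that has an edge between any two sets of size at least $\beta h_x$ on opposite sides. The union of $\lceil 2/\beta^2 \rceil$ independent random perfect matchings has this property with positive probability. Indeed, each matching misses a given pair of such sets with probability at most $\exp(-\beta^2h_x)$, and there are at most $4^{h_x}$ pairs. Let $K$ be the union of these bipartite graphs. Then $\Delta(K) \le D$.

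If $M_\omega$ covers $(g,j,\sigma)$, then $g(\omega) = \sigma$. So $M_\omega$ covers no vertex of $V_x^-$ when $x(\omega) = 1$, and no vertex of $V_x^+$ when $x(\omega) = -1$. This proves (3).

\medskip
\noindent\textit{Proof of (4).} Let $M$ be admissible. For each $x$, the matching $M$ covers at most $\beta h_x$ vertices in at least one of $V_x^+$ and $V_x^-$. Set $A(x) = 1$ if this holds for $V_x^-$, and set $A(x) = -1$ otherwise. Call a vertex $(g,j,\sigma)$ \textit{true} if $A(g_i) = \sigma_i$ for all $i$, and \textit{false} otherwise. The number of false vertices covered by $M$ is at most
\begin{align*}
    \beta \sum_x h_x = \frac{3q\beta}{2}|V(G)| \le 2\beta qbN.
\end{align*}

For each pair $(g,j)$ there is at most one true vertex, and there is none unless all $q$ triples $(A(g_{3i-2}),A(g_{3i-1}),A(g_{3i}))$ lie in $\mathrm{NAE}$. For uniformly random $g \in \Sigma^\Omega$, the $q$ triples $(g_{3i-2},g_{3i-1},g_{3i})$ are independent and distributed as in Theorem \ref{Kalai}. Thus if $A$ fails the hypothesis of that theorem, then there are at most $(1-\delta_0)^qN$ true vertices. In this case, choose $\omega$ arbitrarily.

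Otherwise, take $\omega$ and $\alpha$ from Theorem \ref{Kalai}, and let $X = \{x : A(x) \ne \alpha x(\omega)\}$. Consider an edge between true vertices $(g,j,\sigma)$ and $(g^S,j',-\sigma)$ with $\omega \notin S$. For each $i$, the vectors $g_{3i}$ and $g^S_{3i}$ agree at $\omega$ but receive opposite values under $A$, so one of them lies in $X$. Hence for one of the two maps $g$ and $g^S$, at least half of the coordinates numbered $3,6,\ldots,3q$ lie in $X$. For a random map these $q$ coordinates are independent and uniform, so at most $2^q16^{-q/2}N \le (1-\delta_0)^qN$ true vertices have this property.

In both cases, every edge of $M \setminus M_\omega$ meets a set of at most $(2\beta qb + (1-\delta_0)^q)N \le \eta N/(5s)$ vertices. Since $M$ is a matching, (4) follows from (\ref{sizes}).
\end{proof}

We now pass from matchings to forests. Let $G$ be a bipartite multigraph with $\Delta(G) \le d$, and let $K$ be a graph on $V(G)$ with $\Delta(K) \le D$, where $D \ge 1$. We construct a multigraph $H(G,K,d)$ from $G$ in three steps. Pendant parallel edges as in the second step were also used in \cite{Wd2}.
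\begin{itemize}
    \item At each $v \in V(G)$, attach a path $v = v_0,v_1,\ldots,v_{4D}$ through new vertices. Give the pair $v_{i-1}v_i$ multiplicity $d - d_G(v)$ if $i$ is odd and $d_G(v)$ if $i$ is even, and call the pair \textit{odd} or \textit{even} accordingly. The $D$ even pairs $v_{4i-3}v_{4i-2}$ are the \textit{ports} of $v$.
    \item Join each of $v_0,\ldots,v_{4D}$ to $t-1$ new vertices, its \textit{leaves}, each by a \textit{bundle} of $d$ parallel edges. The edges added for $v$ in these two steps form the \textit{gadget} of $v$.
    \item For each edge $uv$ of $K$, choose a port $u'u''$ of $u$ and a port $v'v''$ of $v$, using each port at most once. Name their ends so that $u'$ and $v'$ lie on the same side of the bipartition. Identify a leaf of $u'$ with a leaf of $v'$, and a leaf of $u''$ with a leaf of $v''$. The two ports and the two identified leaves form the \textit{hexagon} of $uv$.
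\end{itemize}
The multigraph $H(G,K,d)$ is bipartite and has maximum degree $td$. Also, $mH(G,K,d) = H(mG,K,md)$.

\begin{lem} \label{gadget}
Let $H = H(G,K,d)$.
\begin{enumerate}[label={(\roman*)}]
    \item Suppose that the admissible matchings of $G$ have a nonnegative weighting of total weight $d$ that gives every edge weight exactly $1$. Then $a_t^*(H) = d$. If the weights are integers, then $a_t(H) = d$.
    \item Let $p \ge d$. Consider an edge-coloring of $H$ into degree-$t$ forests such that, for each $v \in V(G)$, the gadget of $v$ and the edges of $G$ at $v$ together use at most $p$ colors. Then we can delete at most $7Dt^2(p-d)|V(G)|$ edges from $G$ so that the remaining edges of $G$ of each color form an admissible matching.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Extend an admissible matching $M$ as follows. For each $v \in V(G)$, add one edge from every even pair of its path if $M$ covers $v$, and one edge from every odd pair otherwise. If $M$ has positive weight then these edges exist, and the result is a matching $M'$. Adding one edge from every bundle gives a subgraph $F$ of maximum degree at most $t$.

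Suppose that $F$ has a cycle. Each path vertex on the cycle must use both its edge of $M'$ and an edge to an identified leaf, so it belongs to a port. The only edges of $M'$ between such vertices are the ports themselves. So the cycle is the hexagon of some $uv \in E(K)$, and $M$ covers both $u$ and $v$. This contradicts admissibility, so $F$ is a forest.

Give $F$ the weight of $M$. The matchings that cover $v$ have total weight $d_G(v)$, so every pair of vertices of $H$ receives total weight equal to its multiplicity. Distributing this weight among the parallel edges shows that $a_t^*(H) \le d$, and that $a_t(H) \le d$ if the weights are integers. Equality holds because $\Delta(H) = td$.

(ii) Let $L_v$ be a set of $p$ colors containing all the colors used on the gadget of $v$ and on the edges of $G$ at $v$. Call a color in $L_v$ \textit{good at $v$} if it appears in every bundle of the gadget, and on a path edge at $v_i$ for every odd $i$.

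A bundle has $d$ distinct colors, so it misses $p-d$ colors of $L_v$. For odd $i$, there are exactly $d$ path edges at $v_i$. A color appears at most twice on them, and at most once if it appears in all $t-1$ bundles at $v_i$. So these edges miss at most $t(p-d)$ colors of $L_v$. The number of colors in $L_v$ that are not good at $v$ is therefore at most
\begin{align*}
    (4D+1)(t-1)(p-d) + 2Dt(p-d) \le 7Dt(p-d).
\end{align*}
Delete every edge of $G$ whose color fails to be good at one of its ends. A color appears at most $t$ times at each vertex, so this deletes at most $7Dt^2(p-d)|V(G)|$ edges.

If a color $\gamma$ is good at $v$, then each $v_i$ meets at most one edge of color $\gamma$ outside its bundles. In particular, the remaining edges of $G$ of color $\gamma$ form a matching. Suppose that this matching covers $v$. Then $\gamma$ does not appear on $v_0v_1$, so it appears on $v_1v_2$, so it does not appear on $v_2v_3$, and so on. Thus $\gamma$ appears on every port of $v$. If the matching covered both ends of an edge of $K$, then the hexagon of that edge would give a monochromatic cycle. So the matching is admissible.
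\end{proof}

\lowerbound*
\begin{proof}
Apply Lemma \ref{rigid} with $s = 4m$, $\eta = 2^{-s-3}$, and $G = G_0$. The labels at a vertex are disjoint, so $\Delta(G) \le d$. Let $H = H(G,K,d)$. Every vertex of $H$ has at most $d+t$ distinct neighbors. Giving each $M_\omega$ weight $1/s$ and applying Lemma \ref{gadget}(i) shows that $a_t^*(H) = d$. Hence $a_t^*(mH) = \Delta(mH)/t = md$.

Let $p = a_t(mH)$. We will choose $c \le 1$, so we may assume that $p \le 2md = |\Omega|/2$. Apply Lemma \ref{gadget}(ii) to $mH = H(mG,K,md)$. By Lemma \ref{rigid}(2), we obtain $p$ admissible matchings of $mG$ that miss at most
\begin{align} \label{missed}
    7D^2t^2(p - md)\frac{|E(G)|}{d}
\end{align}
of its edges. Each of them corresponds to an admissible matching of $G$. Let $\omega_1,\ldots,\omega_p$ be the points that Lemma \ref{rigid}(4) assigns to these matchings.

For large $d$, the fraction of $s$-subsets of $\Omega$ that avoid $\omega_1,\ldots,\omega_p$ is at least $\binom{|\Omega|/2}{s} / \binom{|\Omega|}{s} \ge 2^{-s-1}$. So at least $2^{-s-1}m|E(G)|$ edges of $mG$ have a label that avoids all of these points. By Lemma \ref{rigid}(4), our matchings contain at most $p\eta|E(G)|/d \le 2^{-s-2}m|E(G)|$ such edges in total. They therefore miss at least $2^{-s-2}m|E(G)|$ edges. Comparing this with (\ref{missed}) gives $p \ge (1+c)md$ with $c = 2^{-s-2}/(7D^2t^2)$.
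\end{proof}

\section{Applications} \label{applications}

\subsection{On the threshold}

For $\delta > 0$, let $\gamma_t(\delta)$ be the limit superior of $a_t(G)/a_t^*(G)$ as $\Delta(G) \rightarrow \infty$, over multigraphs $G$ whose underlying simple graph has degeneracy at most $\delta\Delta(G)$.

\begin{cor} \label{threshold}
For every $t \ge 2$ and $\delta > 0$, we have $1 < \gamma_t(\delta) \le 1 + C_t(t\delta)^{1/12}$.
\end{cor}

\begin{proof}
The upper bound follows from Theorem \ref{upper} and $\Delta(G) \le t \cdot a_t^*(G)$. The lower bound follows from Theorem \ref{lower} with $m \ge 1/\delta$.
\end{proof}

For a fixed multigraph $G$, the ratio $a_f(mG)/m$ tends to $a_f^*(G)$ as $m \rightarrow \infty$. The underlying simple graph of $mG$ has degeneracy at most $\Delta(G)$, so Theorem \ref{upper} shows that the convergence is uniform in $G$.

\begin{cor} \label{uniform}
For every multigraph $G$, function $f : V(G) \rightarrow \{2,\ldots,t\}$, and integer $m \ge 1$, we have
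\begin{align*}
    \frac{a_f(mG)}{m} \le \big(1 + C_t(t/m)^{1/12}\big)\, a_f^*(G).
\end{align*}
\end{cor}

By Theorem \ref{lower}, there is no fixed $m$ for which the factor on the right can be replaced by $1+o(1)$ as $\Delta(G) \rightarrow \infty$.

\subsection{On Truszczy\'nski's conjecture}

Theorem \ref{upper} turns fractional bounds into integral ones. Using it, we show that one more unit of degree makes (\ref{Trus}) asymptotically true when $k = o(\Delta)$.

\begin{cor} \label{plus-one}
Let $G$ be a multigraph whose underlying simple graph is $k$-degenerate, let $f : V(G) \rightarrow \{2,\ldots,t\}$, and let $n = \max\{\Delta_f(G), a(G)\}$. Then
\begin{align*}
    a_{f+1}(G) \le n + C_{t+1}\,k^{1/12}n^{11/12}.
\end{align*}
\end{cor}

\begin{proof}
By Theorem \ref{upper}, it suffices to show that $a_{f+1}^*(G) \le n$. We use the following rounding theorem of Kir\'aly, Lau, and Singh \cite{KiLaSi}, which extends one of Singh and Lau \cite{SiLa}. Let $x$ be a point in the base polytope of a matroid with $x(E_v) \le f(v)$ for all $v$, where the $f(v)$ are integers and each element lies in at most two of the sets $E_v$. Then for all weights $w$ there is a base $B$ with $w(B) \ge w \cdot x$ and $|B \cap E_v| \le f(v)+1$ for all $v$.

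Add to $G$ a new vertex adjacent to all others, and consider the resulting graphic matroid. Partition $E(G)$ into $n$ forests, extend each to a spanning tree using only new edges, and let $x$ be the average of these trees. Let $E_v$ be the set of edges of $G$ at $v$, so that $x(E_v) = d_G(v)/n \le f(v)$. Give the new edges weight zero. The rounding theorem shows that for all nonnegative weights $w$ on $E(G)$, some degree-$(f+1)$ forest of $G$ has weight at least $w(E(G))/n$. By linear programming duality, $a_{f+1}^*(G) \le n$.
\end{proof}

The extra unit of degree is necessary, since the counterexamples to (\ref{Trus}) in \cite{Wd2} have bounded $k$.

\subsection{On linear arboricity}

A\"it-djafer \cite{Ai} conjectured that $la(G) \le \lceil (\Delta+\mu)/2 \rceil$ for every multigraph $G$ of maximum degree $\Delta$ and maximum multiplicity $\mu$. We do not settle this conjecture. For $k = o(\Delta)$, however, Theorem \ref{upper} reduces its asymptotic form to the corresponding bound on $la^*(G)$. Also, Nash-Williams' formula \cite{Na} gives $a(G) \le \lceil (\Delta+\mu)/2 \rceil$. So in the same range, Corollary \ref{plus-one} with $f=2$ shows that $(1+o(1))(\Delta+\mu)/2$ forests of maximum degree three suffice.

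\section{List coloring} \label{list}

Let $a_{t,\ell}(G)$ be the least $p$ such that, whenever each edge of $G$ is given a list of $p$ colors, the edges can be colored from their lists so that every color class is a degree-$t$ forest. The list parameter equals the ordinary one for forests of unrestricted degree \cite{Se} and for degree-$t$ pseudoforests \cite{Wd1}. The two are asymptotically equal for matchings \cite{Ka2} and for linear forests in simple graphs \cite{LaPo}. Our construction shows that they are not asymptotically equal for degree-$t$ forests in multigraphs.

\begin{thm} \label{list-theorem}
For every integer $t \ge 2$ there is a constant $c > 0$ such that, for every sufficiently large integer $d$, some bipartite multigraph $H$ satisfies
\begin{align*}
    a_t(H) = \frac{\Delta(H)}{t} = d \qquad \text{and} \qquad a_{t,\ell}(H) > (1+c)d.
\end{align*}
\end{thm}

\begin{proof}
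Apply Lemma \ref{rigid} with $s = 1$ and $\eta = 2^{-13}$. Let $c = 2^{-12}/(7D^2t^2)$ and $p = \lfloor (1+c)d \rfloor$, and let $U$ be a set of $2p \le 4d$ colors. Let $G$ consist of one copy $G_L$ of $G_0$ for each $p$-subset $L$ of $U$. Take $K$ from the lemma, and let $H = H(G,K,d)$. The $d$ matchings $M_\omega$ partition $E(G)$, so $a_t(H) = d$ by Lemma \ref{gadget}(i).

Give the list $L$ to the edges of $G_L$ and to the edges in the gadgets of its vertices. Suppose that $H$ can be colored from these lists. By Lemma \ref{gadget}(ii) and Lemma \ref{rigid}(2), there are admissible matchings $N_\gamma$, one for each $\gamma \in U$, that together miss at most $7D^2t^2c|E(G)| = 2^{-12}|E(G)|$ edges of $G$. The matching $N_\gamma$ meets $G_L$ only if $\gamma \in L$. Let $\omega_\gamma$ be the point that Lemma \ref{rigid}(4) assigns to $N_\gamma$.

Call an edge of $G_L$ \textit{unserved} if its label is not $\{\omega_\gamma\}$ for any $\gamma \in L$. Since $|U| \le 4d$, at least half of the $d$ points of $\Omega$ equal $\omega_\gamma$ for at most $8$ colors $\gamma$. For each such point, the fraction of sets $L$ that avoid these colors is at least $\binom{2p-8}{p}/\binom{2p}{p}$, which is at least $2^{-9}$ for large $d$. So at least $2^{-10}|E(G)|$ edges are unserved.

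An unserved edge of $N_\gamma$ lies outside $M_{\omega_\gamma}$. The matchings $N_\gamma$ therefore contain at most $4d \cdot \eta|E(G)|/d = 2^{-11}|E(G)|$ unserved edges in total. Hence they miss at least $2^{-11}|E(G)|$ edges, a contradiction.
\end{proof}

We do not know whether Theorem \ref{upper} remains true for list coloring.

\end{document}
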